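\documentclass[amsmath,nofootinbib,aps,prd,12pt,a4paper]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{\partial}
\newcommand{\di}{\mathrm d}
\newcommand{\V}{{\cal V}}
\newcommand{\G}{{\cal G}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\ka}{\kappa}

\begin{document}

\title{Completing the one-loop renormalization group flow of projectable
Ho\v rava gravity in $(3+1)$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop $\beta$-functions of $(3+1)$-dimensional projectable Ho\v rava
gravity are known for its marginal couplings. We derive the remaining ones,
those of the cosmological constant $\Lambda$, of the coefficient $\eta$ of the
scalar curvature, and of the two curvature-squared couplings $\mu_{1,2}$. They
are obtained in closed gauge-invariant form for arbitrary marginal couplings,
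using the exact spectra of perturbations on static solutions with spatial slices
$S^3$ and $S^2\times\mathbb R$. The ratio $\Lambda/(3\lambda-1)$, which sets the
de Sitter expansion rate, receives no multiplicative renormalization at one
loop. The condition $\eta=0$, which removes the gradient instability of flat
space, is generically not preserved by the flow when $\mu_{1,2}\neq0$. We give
the exponents of the relevant deformations at three asymptotically free fixed
points, including the one connected to the region $\lambda\to1^+$.
\end{abstract}
\maketitle

\section{Introduction}

A quantum field theory of the metric faces a well-known dilemma. The Einstein
action is not perturbatively renormalizable, while the covariant
higher-derivative terms that cure this problem bring a ghost with
them~\cite{Stelle}. Ho\v rava proposed to avoid both difficulties by singling
out a foliation of spacetime and adding higher derivatives only along its
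leaves~\cite{Horava}. In three spatial dimensions the ultraviolet (UV) behavior
is then governed by the scaling
\be
\label{scaling}
t\to b^{-3}t\,,\qquad x^i\to b^{-1}x^i\,,
\ee
and the gauge group consists of the diffeomorphisms preserving the foliation.

The quantum theory is best understood in the projectable version of Ho\v rava
gravity (HG), where the lapse depends only on time. This model is renormalizable
to all orders~\cite{Ren1,Ren2} and is asymptotically free in $(2+1)$
dimensions~\cite{AF2}. The study of its renormalization group (RG) flow in
$(3+1)$ dimensions was begun by Barvinsky, Herrero-Valea and
Sibiryakov~\cite{BHS}, who found the $\beta$-functions of the kinetic couplings
$G$ and $\lambda$. Barvinsky, Kurov and Sibiryakov added the five six-derivative
couplings~\cite{BKS1}. They went on to locate the fixed points and to find a
family of trajectories leading from an asymptotically free point at
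$\lambda=\infty$ to $\lambda\to1^+$~\cite{BKS2,BKS3}.

These calculations omit the four operators that are relevant under
(\ref{scaling}): the cosmological constant, the scalar curvature and the two
terms quadratic in curvature. Their coefficients fix the expansion rate of the
vacuum, the speed of long gravitational waves and the scale of Lorentz
violation. They also control the infrared instability of flat space, whose recent
analysis~\cite{MRS} treats them as free parameters. To our knowledge their
renormalization by the gravitational loops of the $(3+1)$-dimensional model has
not been computed. The closest result is that of Griffin, Grosvenor,
Melby-Thompson and Yan~\cite{GGMY}, who obtained the anomalous dimension of the
cosmological constant in $(2+1)$ dimensions. Other related works consider the
running induced by scalar matter~\cite{DSS,DGS} and a functional RG flow
truncated to two spatial derivatives~\cite{CRS}.

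In this paper we compute the four missing $\beta$-functions. They are given in
Eqs.~(\ref{betas})--(\ref{Mcoef}). Together with Refs.~\cite{BHS,BKS1} they
determine the one-loop running of every essential coupling of the
parity-invariant theory. We borrow two ideas: the use of static solutions, on
which unphysical modes cancel~\cite{GGMY}, and the spectral summation on $S^3$,
applied in \cite{BKS1} to the marginal terms. A sphere cannot tell $R^2$ from
$R_{ij}R^{ij}$, so we also determine the spectrum on $S^2\times\mathbb R$ for
the general potential. There the scalar graviton mixes with the tensor one, but
the mixing is simple enough for the whole calculation to be done by hand.

Section~\ref{sec:2} defines the model and its essential couplings.
Section~\ref{sec:3} evaluates the divergence on three backgrounds. In
Sec.~\ref{sec:4} we extract the $\beta$-functions, test them and discuss their
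consequences. We conclude in Sec.~\ref{sec:5}. The spectra and the mode sums are
derived in the Appendices.

\section{Projectable Ho\v rava gravity}
\label{sec:2}

We use the conventions of \cite{BHS}. The lapse is set to unity, so the fields
are the spatial metric $\gamma_{ij}$ and the shift $N^i$, and the gauge
transformations are time-dependent spatial diffeomorphisms. The most general
renormalizable action invariant under parity and time reversal
is~\cite{SVW}, in Euclidean time,
\begin{align}
\label{action}
S&=\frac1{2G}\int\di\tau\,\di^3x\sqrt\gamma\,
\big(K_{ij}K^{ij}-\lambda K^2+\V\big)\,,\\
\V&=2\Lambda-\eta R+\mu_1R^2+\mu_2R_{ij}R^{ij}\notag\\
&\quad+\nu_1R^3+\nu_2RR_{ij}R^{ij}+\nu_3R^i_jR^j_kR^k_i
+\nu_4\nabla_iR\nabla^iR+\nu_5\nabla_iR_{jk}\nabla^iR^{jk}\,,
\label{pot}
\end{align}
with $K_{ij}=\frac12(\dot\gamma_{ij}-\nabla_iN_j-\nabla_jN_i)$. The couplings
$\Lambda$, $\eta$, $\mu_a$ have scaling dimensions $6$, $4$, $2$. We introduce
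\begin{gather}
q=\frac{1-\lambda}{1-3\lambda}\,,\qquad e=\frac1q\,,\qquad
w=\frac{8\nu_4}{\nu_5}+3\,,\qquad u=\sqrt{qw}\,,\qquad
\G=\frac G{\sqrt{\nu_5}}\,,\notag\\
v_a=\frac{\nu_a}{\nu_5}\,,\qquad\bmu=8\mu_1+3\mu_2\,,\qquad
\mu_0=3\mu_1+\mu_2=\frac{3\bmu-\mu_2}8\,.
\label{defs}
\end{gather}
Our $u$ is $\sqrt\alpha$ of \cite{BHS} and $u_s$ of \cite{BKS1}. The tensor and
scalar gravitons in flat space obey
\be
\label{flatdisp}
\omega_{tt}^2=\eta k^2+\mu_2k^4+\nu_5k^6\,,\qquad
\omega_s^2=q\,(-\eta k^2+\bmu k^4)+u^2\nu_5k^6\,.
\ee
We assume $G,\nu_5,q,w>0$, as required by unitarity and UV stability. One of the
two modes is unstable at small $k$ unless $\eta=0$.

The cubic couplings will appear through the combinations
\begin{align}
H&=6v_2+6v_3-3\,,&J&=144v_1+50v_2+18v_3-1\,,\notag\\
X&=4v_2+\tfrac92v_3-\tfrac72\,,&Y&=\tfrac32(v_3-3)\,,
\label{HJXY}
\end{align}
which satisfy $2H=3X-Y$. In intermediate steps we also use
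\be
\label{xzZ}
x=\frac{X+Y}2\,,\quad z=\frac{J-2X}3\,,\quad
Z_1=12(9v_1+3v_2+v_3)\,,\quad Z_2=12(4v_1+2v_2+v_3)\,.
\ee
Note that $Z_1=(3J-H)/4$ and $Z_2=z+5x-4Y$.

A change of gauge shifts the one-loop action by a term proportional to the
equations of motion~\cite{DeWitt,Kallosh}, that is, by a local field
redefinition. The only covariant redefinition allowed by power counting is a
constant rescaling $\gamma_{ij}\to\Omega^2\gamma_{ij}$. This was shown for the
marginal action in \cite{BHS}, and couplings of positive dimension cannot
enlarge the list. Let $g_n$ be a coupling that multiplies an operator with $2n$
spatial derivatives. Under the rescaling $G\to\Omega^{-3}G$ and
$g_n\to\Omega^{-2n}g_n$. Hence the essential relevant couplings are $\Lambda$,
$\eta/G^{2/3}$ and $\mu_a/G^{4/3}$. We describe their dependence on the sliding
momentum scale $k_*$ by
\be
\label{hatbeta}
\hat\beta_{g_n}\equiv G^{2n/3}\frac{\di}{\di\log k_*}\frac{g_n}{G^{2n/3}}
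=\beta_{g_n}-\frac{2n}3\,g_n\frac{\beta_G}G\,.
\ee
Equivalently, $\hat\beta$ are the ordinary $\beta$-functions when the metric is
normalized so that $G$ does not run. As in \cite{BHS,BKS1}, they are defined by
the logarithmic divergences.

\section{The divergence on static backgrounds}
\label{sec:3}

We work in the background-covariant gauges of \cite{Ren1,BHS}. In these gauges
the divergences are local, gauge invariant and consistent with power
counting~\cite{Ren1,Ren2}. For a static metric and zero shift we can therefore
write
\be
\label{Gdiv}
\Gamma_{\rm div}=\frac{\log(k_{\rm UV}/k_*)}{4\pi^2\sqrt{\nu_5}}
\int\di\tau\,\di^3x\sqrt\gamma\;\Delta\V\,,
\ee
where $\Delta\V$ is the expression (\ref{pot}) with each coupling $g_n$ replaced
by a coefficient $\Delta g_n$. These coefficients are polynomial in the relevant
couplings. By dimensional analysis $\Delta\mu_a$ is linear in $\mu_b$, $\Delta\eta$
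contains terms $\eta$ and $\mu^2$, and $\Delta\Lambda$ contains terms $\Lambda$,
$\eta\mu$ and $\mu^3$. The running of the marginal couplings is unaffected by the
relevant ones.

Adding (\ref{Gdiv}) to the classical action gives
$\beta_{g_n}=g_n\beta_G/G-\G\Delta g_n/2\pi^2$. It is convenient to subtract from
each $\Delta g_n$ the term $(1-2n/3)\,g_n\,2\pi^2\beta_G/(G\G)$. The resulting
change of $\Delta\V$ is proportional to the variation of $\sqrt\gamma\,\V$ under
a constant rescaling of the metric. It thus leaves (\ref{Gdiv}) unchanged on
static solutions. From now on $\Delta g_n$ denotes the subtracted coefficients,
for which
\be
\label{betaDelta}
\hat\beta_{g_n}=-\frac{\G}{2\pi^2}\,\Delta g_n\,,\qquad
2\Delta\Lambda=c\,\Lambda+P_0(\eta,\mu_a)\,.
\ee
We first find $c$. Everything else will follow from static solutions. In
intermediate formulas we choose the unit of time so that $\nu_5=1$.

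\subsection{Flat space}

Put $\gamma_{ij}=\delta_{ij}+h_{ij}$. To first order in $\Lambda$, the one-loop
effective Lagrangian is $(\Lambda/G)\langle h^2/8-h_{ij}h_{ij}/4\rangle$. The
propagator of $h_{ij}$ in Ref.~\cite{BHS} is built from four poles
${\cal P}_I=(\omega^2+u_I^2k^6)^{-1}$, with $u_{tt}=1$, $u_s=u$, and two gauge
parameters $u_1,u_2$. Contracting its indices yields
\begin{align}
\langle h_{ij}h_{ij}\rangle&=G\big[8{\cal P}_{tt}+8{\cal P}_1
+(6q-4+2e){\cal P}_s+2(3-e){\cal P}_2\big]\,,\notag\\
\langle h^2\rangle&=G\big[(18q-12+2e){\cal P}_s+2(3-e){\cal P}_2\big]\,.
\end{align}
Each ${\cal P}_I$ integrates to $\log(k_{\rm UV}/k_*)/(4\pi^2u_I)$. Including the
subtraction described above, we get
\be
\label{cgauge}
c=-2-\frac2{u_1}+\frac{3q-2-e}{4u}-\frac{3-e}{4u_2}
-\frac{4\pi^2\beta_G}{G\G}\,.
\ee
In the gauges with $u_1=u_2$ the result of \cite{BHS} for $\beta_G$ reads, in our
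notation,
\be
-\frac{4\pi^2\beta_G}{G\G}=
\frac{10+39q+5e+u\,(26+75q+5e)+4u^2(10-e)}{20u(1+u)}+\frac{11-e}{4u_1}\,.
\ee
The gauge parameter cancels in (\ref{cgauge}) and leaves
\be
\label{c}
c=\frac{27q+(45q-12)\,u-2e\,u^2}{10u(1+u)}\,.
\ee
The two other gauges of \cite{BHS}, $(u_1,u_2)=(1,u)$ and $(u,1)$, give the same
expression.

\subsection{Reduction to physical modes}
\label{sec:phys}

Let $g_{ij}$ be a static solution, i.e.\ a critical point of
$\int\sqrt\gamma\,\V$. Denote by $U[h]$ the part of this functional that is
quadratic in $h_{ij}=\gamma_{ij}-g_{ij}$, and by
\be
\label{kin}
T[h]=\frac14\int\di^3x\sqrt g\,\big(h_{ij}h^{ij}-\lambda h^2\big)
\ee
the kinetic form. Let $\mathbb U$ and $\mathbb T$ be the operators of these two
forms, and let $({\cal R}\xi)_{ij}=2\nabla_{(i}\xi_{j)}$. It is shown in Secs.~2
and 3 of \cite{BKS1}, by an argument that does not depend on the potential, that
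\be
\Gamma^{\text{1-loop}}=\frac12\int\di\tau\,
\big({\rm Tr}\sqrt{\mathbb D}-{\rm Tr}\sqrt{\mathbb B}\big)\,,\quad
\mathbb D=\mathbb T^{-1}\mathbb U+{\cal R}\mathbb O{\cal R}^\dagger\mathbb T\,,
\quad\mathbb B=\mathbb O{\cal R}^\dagger\mathbb T{\cal R}\,.
\ee
Here $\mathbb O$ is the fourth-order operator that defines the gauge. On a
solution $\mathbb U{\cal R}=0$, so $\mathbb D{\cal R}={\cal R}\mathbb B$. The
eigenvalues of $\mathbb D$ on pure-gauge perturbations therefore cancel against
those of $\mathbb B$. The Killing vectors are zero modes of $\mathbb B$ and do not
contribute. What remains is $\frac12\int\di\tau\sum\omega$, where $\omega^2$ are
the eigenvalues of $\mathbb T^{-1}\mathbb U$ on perturbations modulo gauge
transformations.

To find them, take as coordinates on this quotient a set of gauge-invariant linear
functionals $O_a=\int\sqrt g\,p_a^{ij}h_{ij}$, and write $U=U_{ab}O_aO_b$. The
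inverse of the kinetic form defines the products
\be
\label{prod}
(O_a,O_b)=4\int\di^3x\sqrt g\,
\Big(p_{a\,ij}\,p_b^{ij}+\frac{q-1}2\,p_ap_b\Big)\,,\qquad p_a=g_{ij}p_a^{ij}\,.
\ee
Since $O_a[\mathbb Dh]=(O_a,O_b)\,U_{bc}\,O_c[h]$, the frequencies squared are the
eigenvalues of the matrix $(O_a,O_b)U_{bc}$.

For a function $F$ of the mode labels we define $I[F]$ by
\be
\label{Idef}
\frac1{\rm Vol}\sum_{\rm modes}F=\frac{I[F]}{2\pi^2}\log k_{\rm UV}
+\text{powers of $k_{\rm UV}$}+\text{finite terms}\,.
\ee
Then $\Delta\V=I[\omega]$ on a homogeneous solution. This coefficient is a
noncommutative residue~\cite{Wodzicki}. It depends neither on the shape of the
cutoff nor on any finite set of modes, so low-lying instabilities of the
background play no role.

\subsection{The three-sphere}

On a sphere with $R_{ij}=2\ka g_{ij}$ the potential equals
$2\Lambda-6\eta\ka+12\mu_0\ka^2+2Z_1\ka^3$. The sphere is a solution if
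\be
\label{onshell3}
\Lambda=\eta\ka+2\mu_0\ka^2+Z_1\ka^3\,.
\ee
The inhomogeneous physical modes are labeled by an integer $n\geq3$. With
$k^2=(n^2-1)\ka$, Appendix~\ref{app:A} gives
\begin{align}
\omega_{tt}^2&=k^2\,(k^4+a_1k^2+a_2)\,,&&\text{degeneracy }2(n^2-4)\,,\notag\\
\omega_s^2&=u^2\big[k^2+(e-3)\ka\big](k^4+b_1k^2+b_2)\,,&&\text{degeneracy }n^2\,,
\label{spec3}
\end{align}
where
\begin{align}
a_1&=\mu_2+(H+1)\ka\,,&a_2&=\eta-4\mu_0\ka-Z_1\ka^2\,,\notag\\
b_1&=\frac{\bmu+J\ka}w-3\ka\,,&b_2&=-\frac{\eta+4\mu_0\ka+3Z_1\ka^2}w\,.
\end{align}
The logarithm comes from the $1/n$ term in the large-$n$ expansion of the summand.
Using ${\rm Vol}=2\pi^2\ka^{-3/2}$ and changing the variable from $n$ to $k^2$, we
find that $I[\omega]$ is the coefficient of $k^{-2}$ in the large-$k$ expansion of
\[
2(k^2-3\ka)(k^2+\ka)^{-1/2}\,\omega_{tt}+(k^2+\ka)^{1/2}\,\omega_s\,.
\]
This coefficient is
\begin{align}
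I_{S^3}={}&\frac{a_1^3}8-\frac{a_1a_2}2+\frac{7\ka}8(a_1^2-4a_2)
+\frac{15\ka^2a_1}8-\frac{23\ka^3}8\notag\\
&+\frac u{16}\big[b_1-(e-2)\ka\big]\big[b_1^2-4b_2-(e-4)^2\ka^2\big]\,.
\label{I3}
\end{align}

\subsection{The product $S^2\times\mathbb R$}

Let $\ka$ now be the Gauss curvature of $S^2$. The line may be compactified to a
long circle. The potential equals
$2\Lambda-2\eta\ka+\frac12(\bmu+\mu_2)\ka^2+\frac16Z_2\ka^3$. The field equations
require it to vanish together with its $\ka$-derivative:
\be
\label{onshell2}
\eta=\frac{\bmu+\mu_2}2\,\ka+\frac{Z_2}4\,\ka^2\,,\qquad
\Lambda=\frac{\bmu+\mu_2}4\,\ka^2+\frac{Z_2}6\,\ka^3\,.
\ee
Modes are labeled by the angular momentum $l$ and the momentum $p$ along the line.
We write
\begin{gather}
L=l(l+1)\ka\,,\quad\ell=L-2\ka\,,\quad k^2=L+p^2\,,\quad s=k^2-\ka\,,\quad
D=s^2+\tfrac12\ka\ell\,,\notag\\
a=\mu_2+x\ka\,,\quad\alpha=k^2-2\ka+a\,,\quad b=a+2Y(k^2-2\ka)\,,\quad
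W=\tfrac18(wk^2+\bmu+z\ka)\,.
\label{not2}
\end{gather}
The spectrum, derived in Appendix~\ref{app:B}, is expressed through three
polynomials,
\begin{subequations}
\label{spec2}
\begin{align}
\omega_T^2&=\alpha D-\tfrac12\ka bL
=(k^2-2\ka)\big[k^2\alpha+(\tfrac12-Y)\ka L\big]\,,\\
\omega_S^2&=8W\big(qs^2+\tfrac12\ka L\big)+\tfrac12q\ka\ell\,(4xs-b)\,,\\
\Xi&=\tfrac14q\ka^2L\ell\,\big[(8W-4xs+b)(e\alpha+b)
+4x^2\big(D+\tfrac12e\ka L\big)\big]\,.
\label{Xi}
\end{align}
\end{subequations}
For $l\geq2$ there is one axial mode, with frequency $\omega_T$, and two polar
modes, whose frequencies solve
\be
\label{polar}
(\omega^2-\omega_T^2)(\omega^2-\omega_S^2)=\Xi\,.
\ee
For $l=0,1$ there is a single mode, with frequency $\omega_S$.

The mixing term $\Xi$ is of order $\ka^2k^8$. Its square is therefore too small to
affect the divergence, and the sum of the polar frequencies is
\be
\label{sumpolar}
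\Big(\omega_T^2+\omega_S^2+2\sqrt{\omega_T^2\omega_S^2-\Xi}\Big)^{1/2}
=\omega_T+\omega_S-\frac{\Xi}{2\omega_T\omega_S(\omega_T+\omega_S)}+O(k^{-5})\,.
\ee
Thus $I[\omega]=I_T+I_S+I_\Xi$. Here $I_T$ comes from $2\omega_T$ summed over
$l\geq2$, $I_S$ from $\omega_S$ summed over all $l$, and $I_\Xi$ from the third term
in (\ref{sumpolar}). Appendix~\ref{app:C} reduces these sums to a Taylor
expansion. In terms of
\be
\label{mm}
m=\frac{\bmu+z\ka}w\,,\qquad m'=\frac{\mu_2+(5x-4Y)\ka}w\,,\qquad
\vartheta=\frac e2+\frac Xw\,,
\ee
the first two are
\begin{align}
I_T={}&\frac{a^3}8+\frac{1-3Y}{12}\,\ka a^2+\frac{3Y^2+7Y-27}{15}\,\ka^2a
+\frac{Y(342-19Y-6Y^2)}{105}\,\ka^3\,,\label{IT}\\
\frac{I_S}u={}&\frac{m^3}{16}+\frac{\ka m^2}{48}\Big(5-e+\frac{6X}w\Big)
+\frac{\ka mm'}{12}+\frac{\ka^2m'}{30}\Big(10+e+\frac{2X}w\Big)\notag\\
&+\ka^2m\Big[\frac{10e-e^2-11}{120}+\frac{(10+e)X}{30w}+\frac{X^2}{10w^2}\Big]
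\notag\\
&+\ka^3\Big[\frac3{140}-\frac{7X}{6w}+\Big(\frac{19}{60}+\frac X{3w}\Big)\vartheta
-\frac{\vartheta^2}5+\frac{\vartheta^3}{35}\Big]\,.\label{IS}
\end{align}
The mixing contribution is written out in Eq.~(\ref{IXi}). It has the form
\be
\label{IXishort}
I_\Xi=-\frac{u\,\ka^2}{15w(1+u)}\,\big(M_2\,\mu_2+\bar M\bmu\big)
+\text{const}\cdot\ka^3\,,
\ee
with $M_2$ and $\bar M$ given in (\ref{Mcoef}) below.

\section{The $\beta$-functions of $\Lambda$, $\eta$ and $\mu_a$}
\label{sec:4}

We now equate the mode sums to the local expression $\Delta\V$:
\begin{align}
I_{S^3}&=c\Lambda+P_0-6\ka\,\Delta\eta+12\ka^2\Delta\mu_0+2\ka^3\Delta Z_1\,,
\label{match3}\\
I_T+I_S+I_\Xi&=c\Lambda+P_0-2\ka\,\Delta\eta
+\tfrac12\ka^2(\Delta\bmu+\Delta\mu_2)+\tfrac16\ka^3\Delta Z_2\,.
\label{match2}
\end{align}
Here $\Delta Z_{1,2}$ are the combinations (\ref{xzZ}) formed from $\Delta\nu_a$.
After the substitution (\ref{onshell3}), Eq.~(\ref{match3}) is a polynomial
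identity in $\ka,\eta,\mu_a$. After the substitution (\ref{onshell2}),
Eq.~(\ref{match2}) is a polynomial identity in $\ka,\mu_a$. We denote the
coefficient of $\ka^n$ by $[\,\cdot\,]_n$.

The first three orders of (\ref{match3}) give
\begin{align}
P_0&=[I_{S^3}]_0\,,\notag\\
6\Delta\eta&=c\eta-[I_{S^3}]_1\equiv(c+E)\,\eta-P_1(\mu_a)\,,\notag\\
12\Delta\mu_0&=[I_{S^3}]_2-2c\mu_0
\equiv\tfrac32(B_2\,\mu_2+\bar B\bmu)-2c\mu_0\,,
\label{orders3}
\end{align}
which define the functions $E$, $P_1$, $B_2$ and $\bar B$. At order $\ka^2$,
Eq.~(\ref{match2}) then becomes
\be
\label{order2}
\frac{\Delta\bmu+\Delta\mu_2}2=[I_T+I_S+I_\Xi]_2+\frac{2E-c}{12}(\bmu+\mu_2)
+Z_2\Big(\frac{\mu_2}8-\frac{u\bmu}{16w^2}\Big)\,.
\ee
Finally, $4\Delta\mu_2=3(\Delta\bmu+\Delta\mu_2)-8\Delta\mu_0$. Inserting
(\ref{I3}) and (\ref{IT})--(\ref{IXishort}), using (\ref{betaDelta}) and restoring
$\nu_5$, we arrive at our main result:
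\begin{subequations}
\label{betas}
\begin{align}
\hat\beta_\Lambda&=-\frac{\G}{4\pi^2}\,\big[c\,\Lambda+P_0\big]\,,\\
\hat\beta_\eta&=-\frac{\G}{12\pi^2}\,\big[(c+E)\,\eta-P_1\big]\,,\\
\hat\beta_{\mu_2}&=-\frac{\G}{2\pi^2}\,
\Big[A_2\,\mu_2+\bar A\bmu-\frac c6\,\mu_2\Big]\,,\\
\hat\beta_{\mu_0}&=-\frac{\G}{2\pi^2}\,
\Big[\frac{B_2\,\mu_2+\bar B\bmu}8-\frac c6\,\mu_0\Big]\,.
\end{align}
\end{subequations}
The function $c$ is given in (\ref{c}), and $\mu_1=(\mu_0-\mu_2)/3$. The
coefficients in the first two equations are
\begin{subequations}
\label{Pcoef}
\begin{align}
P_0&=\frac1{\nu_5^2}\Big(\frac{\mu_2^3}8+\frac{u\bmu^3}{16w^3}\Big)
-\frac\eta{\nu_5}\Big(\frac{\mu_2}2-\frac{u\bmu}{4w^2}\Big)\,,\\
E&=\frac{H+8}2-\frac u{4w}\Big(\frac Jw-e-1\Big)\,,\\
P_1&=\frac1{\nu_5}\Big[\frac{3H+8}8\,\mu_2^2
+\Big(\frac34-\frac u{8w^2}\Big)\mu_2\bmu
+\frac u{16w^2}\Big(\frac{3J}w-e-1\Big)\bmu^2\Big]\,.
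\end{align}
\end{subequations}
The mixing of the four-derivative operators is described by
\begin{subequations}
\label{ABcoef}
\begin{align}
A_2&=\frac{Y^2}{20}+\frac{7Y}{10}+\frac H{12}-\frac{61}{30}
+\frac u{120w}\Big(\frac{2X}w+11e+65\Big)-\frac{u\,M_2}{10w(1+u)}\,,\\
\bar A&=\frac u{480w}\Big[\frac{12X^2}{w^2}+\frac{(44e+140)X+60H}w-e^2+50e-1\Big]
-\frac{u\,\bar M}{10w(1+u)}\,,\\
B_2&=\frac{3H^2+17H+3J+16}{12}-\frac u{12w}\Big(\frac Jw-e-1\Big)\,,\\
\bar B&=\frac{H+8}2
+\frac u{24w}\Big[\frac{3J^2}{w^2}+\frac{(1-2e)J-3H}w-(e-1)(e-7)\Big]\,,
\end{align}
\end{subequations}
where
\begin{align}
M_2&=e+2Y+(e+1)(w-2X)-\frac{2+u}{2(1+u)}\,\Xi_0\,,\notag\\
\bar M&=e+2Y-\frac{1+2u}{2(1+u)}\,\frac{\Xi_0}w\,,\qquad
\Xi_0=w(e+2Y)-2eX+(X-Y)^2\,.
\label{Mcoef}
\end{align}
Apart from $c$, whose gauge independence we saw explicitly, only physical
frequencies entered the derivation. The coupling $\lambda$ appears through $q$ and
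$e$ alone, so the limit $\lambda\to\infty$ ($e\to3$) is regular, as it is for the
marginal flow~\cite{BKS1}.

\subsection{Checks}

The system (\ref{match3}), (\ref{match2}) is overdetermined. The orders $\ka^0$ and
$\ka^1$ of (\ref{match2}) contain only quantities already fixed on $S^3$. The order
$\ka^0$ clearly agrees. At order $\ka^1$ the left side, computed from
(\ref{IT}) and (\ref{IS}), and the right side, computed from (\ref{Pcoef}), both
equal
\be
\frac{3H+2}{24}\,\mu_2^2+\frac{u}{12w^2}\,\mu_2\bmu
+\frac u{48w^2}\Big(\frac{3J}w+5-e\Big)\bmu^2\,.
\ee
A second test concerns $\nu_1$. The terms it adds to the Hessian at first order in
curvature involve only the variation of $R$, and one expects it to renormalize
$R^2$ but not $R_{ij}R^{ij}$. Indeed $J$, the only one of the variables
(\ref{HJXY}) containing $\nu_1$, cancels between the two backgrounds in $A_2$ and
$\bar A$.

The order $\ka^3$ can be compared with the independent computer-algebra
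calculation of the marginal flow~\cite{BKS1}. It gives
\be
\label{DZ}
\frac{\Delta Z_1}{Z_1}=\frac{[I_{S^3}]_3}{2Z_1}-\frac c2\,,\qquad
\frac{\Delta Z_2}{Z_2}=\frac{6\,[I_T+I_S+I_\Xi]_3}{Z_2}+\frac{E-c}2\,.
\ee
At a fixed point all $\nu_a$ run at the same rate, so both ratios must equal
$\Delta\nu_5/\nu_5=4\pi^2\beta_\G/\G^2$. Take for example the fixed point A of
\cite{BKS3}. There $c=-0.5583$, $E=-26.20$, $Z_1=-2249$ and $Z_2=-1079$. The mode
sums are $[I_{S^3}]_3=3.564\times10^4$, $[I_T]_3=-937.6$, $[I_S]_3=1.87$ and
$[I_\Xi]_3=5.10$. Both ratios come out as $-7.645$, in agreement with the
published $\beta_\G$. Table~\ref{tab:check} shows this comparison for three fixed
points. It also tests the terms linear in $\mu_a$, because $\mu_2$ and $\bmu$ enter
(\ref{spec2}) only in the combinations $\mu_2+x\ka$ and $\bmu+z\ka$.

\begin{table}[h]
\begin{tabular}{c|ccccc|c|cc}
point&$\lambda$&$u$&$v_1$&$v_2$&$v_3$&Ref.~\cite{BKS3}&$S^3$&$S^2\times\mathbb R$\\
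\hline
F2&$0.2773$&$390.6$&$-19.88$&$-12.45$&$2.341$&$-0.2180$&$-0.2180$&$-0.2180$\\
4&$\infty$&$12.28$&$-215.1$&$-6.007$&$-2.210$&$-0.1267$&$-0.1267$&$-0.1267$\\
5 (A)&$\infty$&$21.60$&$-17.22$&$-11.43$&$1.855$&$-0.1936$&$-0.1936$&$-0.1936$
\end{tabular}
\caption{Three fixed points from Tables I and II of \cite{BKS3}. The last three
columns show $\beta_\G/\G^2$ as published and as obtained by evaluating the two
expressions (\ref{DZ}) by hand.}
\label{tab:check}
\end{table}

\subsection{The cosmological constant}

Although (\ref{c}) was obtained from $\beta_G$, it is simply related to the other
result of \cite{BHS},
\be
\beta_\lambda=\G\,
\frac{27(1-\lambda)^2+3u(11-3\lambda)(1-\lambda)-2u^2(1-3\lambda)^2}
{120\pi^2(1-\lambda)\,u(1+u)}\,.
\ee
Using $(11-3\lambda)/(1-3\lambda)=15q-4$ we find
$\beta_\lambda=(1-3\lambda)\,\G c/12\pi^2$, and hence
\be
\label{nonren}
\frac{\di}{\di\log k_*}\,\frac\Lambda{3\lambda-1}
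=-\frac{\G}{4\pi^2}\,\frac{P_0}{3\lambda-1}\,.
\ee
The spatially flat de Sitter solution has the squared Hubble rate
$2\Lambda/[3(3\lambda-1)]$. This quantity thus has no one-loop anomalous dimension
for any values of the marginal couplings. For $\mu_a=0$ it does not run at all.

There is a natural interpretation of this cancellation. Set $\eta=\mu_a=0$ and
change variables according to
\be
\gamma_{ij}=\Omega^2(\tau)\,\gamma'_{ij}\,,\qquad N^i=\Omega^{-3}N'^i\,,\qquad
\di\tau=\Omega^3\di\tau'\,.
\ee
Then $K^i_j=\Omega^{-3}K'^i_j+{\cal H}\delta^i_j$ with
${\cal H}=\dot\Omega/\Omega$. An integration by parts brings the action to the form
\be
S=S_{\Lambda=0}[\gamma',N']+\frac1{2G}\int\di\tau\,\di^3x\sqrt\gamma\,
\big[2\Lambda-(1-3\lambda)(2\dot{\cal H}+3{\cal H}^2)\big]\,.
\ee
The cosmological constant can thus be removed by a choice of $\Omega$ that depends
only on $\Lambda/(3\lambda-1)$. Equation~(\ref{nonren}) says that this combination
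is not renormalized at one loop. The map is an analog of Niederer's transformation
between an oscillator and a free particle~\cite{Niederer}; a version for
homogeneous cosmology appears in \cite{BAL}. We make no claim about higher loops,
where the map is sensitive to the running of the marginal couplings.

\subsection{Relevant deformations of the fixed points}

The system (\ref{betas}) is triangular. On a given marginal trajectory one solves a
linear $2\times2$ system for $\mu_a$, after which $\eta$ and $\Lambda$ follow by
quadratures. The subspace $\mu_a=0$ is invariant, and within it the signs of $\eta$
and $\Lambda$ are preserved. Outside it, $P_1$ generates $\eta$ and $P_0$ generates
$\Lambda$.

At an asymptotically free fixed point $\beta_\G=b_*\G^2$ with $b_*<0$, so that
$\G\propto1/\log k_*$. Consider the essential couplings $g_n/\nu_5^{n/3}$, which
compare the terms in (\ref{flatdisp}) at a given frequency. Each solution of the
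homogeneous part of (\ref{betas}) with $\Delta g_n=\theta g_n$ behaves as
\be
\label{expo}
\frac{g_n}{\nu_5^{n/3}}\propto\G^{\,p}\,,\qquad
p=\frac{2n}3-\frac\theta{2\pi^2b_*}\,.
\ee
For $\Lambda$ we have $\theta=c/2$, and for $\eta$ we have $\theta=(c+E)/6$. For the
pair $(\mu_2,\bmu)$ the values of $\theta$ are the eigenvalues of
\be
\label{matrix}
\begin{pmatrix}A_2&\bar A\\(A_2+B_2)/3&(\bar A+\bar B)/3\end{pmatrix}
-\frac c6\,\mathbf 1\,.
\ee
Table~\ref{tab:exp} lists the exponents for the three asymptotically free points
at $\lambda=\infty$ from which the flow can reach finite $\lambda$~\cite{BKS3}. At
the point 4 the exponents of $\mu_a$ are complex, so these couplings change sign
repeatedly on the way to the UV. Complex eigenvalues were found earlier in the
marginal sector~\cite{BKS3}.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
point&$p_\Lambda$&$p_\eta$&$p_\mu$\\
\hline
4&$-0.11$&$-0.81$&$-0.94\pm0.38\,i$\\
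5 (A)&$-0.073$&$-0.50$&$-0.81$ and $-0.98$\\
7&$-0.20$&$-0.73$&$-1.3$ and $15$
\end{tabular}
\caption{The exponents (\ref{expo}), evaluated from the four-digit coordinates of
the fixed points in \cite{BKS3}. The point 7 has
$(u,v_1,v_2,v_3)=(571.9,-9.401,13.50,-18.25)$ and $b_*=-0.0745$.}
\label{tab:exp}
\end{table}

The point A is the origin of the trajectories that reach $\lambda\to1^+$. There
the eigenvectors of (\ref{matrix}) have $\bmu/\mu_2\approx48$ and
$\bmu/\mu_2\approx-110$. On them $\nu_5P_1/\mu_2^2$ is about $14$ and $-100$
respectively, and in particular is nonzero. Consequently $\eta$ cannot vanish
identically near A unless $\mu_1=\mu_2=0$. The choice $\eta=0$, which eliminates the
gradient instability in (\ref{flatdisp}), is otherwise a tuning at one scale.
Moreover $2p_\mu<p_\eta$ for both exponents $p_\mu$. The induced part of $\eta$
therefore dominates in the far UV, where $\eta\nu_5/\mu_2^2$ approaches a constant
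independent of the initial value of $\eta$.

\section{Conclusions}
\label{sec:5}

We have derived the one-loop $\beta$-functions of the four relevant couplings of
projectable HG in $(3+1)$ dimensions. Combined with the marginal
$\beta$-functions of \cite{BHS,BKS1}, they close the RG equations for all ten
essential couplings of the action (\ref{action}). The calculation needed one
tadpole in flat space and the physical spectra on two static solutions. The same
spectra reproduce the published running of $\G$ at the fixed points that we
examined.

The multiplicative running of $\Lambda$ exactly compensates that of $3\lambda-1$.
The four-derivative couplings mix with each other and act as sources for $\eta$ and
$\Lambda$. The small value of $\eta/\bmu^2$ assumed in \cite{MRS} therefore receives
an additive correction, which Eq.~(\ref{betas}) makes explicit.

Our results are restricted to one loop and to the parity-invariant theory. They
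describe the running at momenta above the scales set by the relevant couplings, and
they do not resolve the infrared instability. We have not integrated them along the
whole trajectory from A to $\lambda\to1^+$, which is known only numerically. Doing
so would relate the low-energy parameters of the theory to its UV data.

\appendix

\section{Perturbations of $S^3$}
\label{app:A}

Let $C_{kij}=\nabla_kP_{ij}-\nabla_iP_{kj}$ be the Cotton tensor, with
$P_{ij}=R_{ij}-\frac14R\gamma_{ij}$, and let $C^2=\frac12C_{kij}C^{kij}$. Commuting
derivatives and using the Bianchi identity one finds, up to a total derivative,
\be
C^2=\nabla_iR_{jk}\nabla^iR^{jk}-\tfrac38\nabla_iR\nabla^iR
+\tfrac12R^3-\tfrac52RR_{ij}R^{ij}+3R^i_jR^j_kR^k_i\,.
\ee
With $\nu_5=1$ the potential is therefore
\be
\label{split}
\V=C^2+\frac w8\,\nabla_iR\nabla^iR+f\,.
\ee
Here $f$ consists of the algebraic terms of (\ref{pot}), with the cubic couplings
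replaced by $(v_1-\frac12,\,v_2+\frac52,\,v_3-3)$. Both our backgrounds have
$C_{kij}=0$ and $\nabla_iR=0$, so the first two terms in (\ref{split}) are squares of
first-order quantities. Below, the integration over space is implied in all
quadratic expressions.

On the sphere, let $\hat R_{ij}$ be the traceless Ricci tensor. To second order,
$f=F(R)+(\mu_2+H\ka)\hat R_{ij}\hat R^{ij}$, where on the background
\be
F'=-\eta+4\mu_0\ka+Z_1\ka^2\,,\qquad F''=\tfrac13(2\mu_0+Z_1\ka)\,.
\ee
The field equation (\ref{onshell3}) is $3F=2RF'$. It allows us to replace $F(R)$, to
second order, by $F'\,(R-2\ka)+\frac12F''r^2$, where $r$ is the linear variation of
$R$.

Transverse traceless harmonics satisfy $-\nabla^2h_{ij}=(k^2-2\ka)h_{ij}$. On them
the square of the curl equals $k^2+\ka$, and their degeneracy is
$2(n^2-4)$~\cite{RO}. We have $r=0$ and $\hat R_{ij}=\frac12k^2h_{ij}$. The quadratic
part of $\sqrt\gamma(R-2\ka)$ is $-\frac14k^2h_{ij}h^{ij}$, and the Cotton tensor is
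the curl of $\hat R_{ij}$. Hence
\be
U=\tfrac14k^2\big[-F'+(\mu_2+H\ka)k^2+k^2(k^2+\ka)\big]h_{ij}h^{ij}\,.
\ee
Dividing by (\ref{kin}) gives the first line of (\ref{spec3}).

Scalar perturbations can be brought to the form $\gamma_{ij}=\exp(2\phi)g_{ij}$ with
$-\nabla^2\phi=k^2\phi$. Then $C_{kij}=0$ and
\be
r=4(k^2-3\ka)\phi\,,\qquad
\hat R_{ij}\hat R^{ij}=\tfrac23k^2(k^2-3\ka)\phi^2\,.
\ee
The quadratic part of $\sqrt\gamma(R-2\ka)$ is $2(k^2-3\ka)\phi^2$, so that
\be
U=\frac{r^2}{8(k^2-3\ka)}\Big[F'+\tfrac13(\mu_2+H\ka)k^2
+(k^2-3\ka)(4F''+wk^2)\Big]\,.
\ee
The projection of $r$ on a normalized harmonic ${\cal Y}$ is a gauge-invariant
functional with
\be
\label{pr}
p_{ij}=(\nabla_i\nabla_j-g_{ij}\nabla^2-R_{ij})\,{\cal Y}\,.
\ee
Equation~(\ref{prod}) gives $(r,r)=8(k^2-3\ka)[q(k^2-3\ka)+\ka]$. Multiplying by the
coefficient of $r^2$ in $U$, and using $H+4Z_1=3J$, we obtain the second line of
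(\ref{spec3}). The vector modes and the scalar mode with $n=2$ are pure gauge. The
homogeneous mode $n=1$ does not affect the divergence.

\section{Perturbations of $S^2\times\mathbb R$}
\label{app:B}

We use indices $A,B$ on $S^2$ and the coordinate $y$ on the line. Let $\rho$ be the
eigenvalue of $R^i_j$ close to zero, let $\rho_{1,2}$ be the other two, and put
$\Sigma^2=\frac12(\rho_1-\rho_2)^2$. Then
\be
R_{ij}R^{ij}=\tfrac12(R-\rho)^2+\rho^2+\Sigma^2\,,\qquad
R^i_jR^j_kR^k_i=\tfrac14(R-\rho)^3+\rho^3+\tfrac32(R-\rho)\Sigma^2\,.
\ee
Let $n^i$ be the unit normal to the surfaces $y={\rm const}$ and $\mathsf k_{AB}$
their extrinsic curvature. Second-order perturbation theory for the eigenvalue
gives $\rho=R_{nn}-R_{nA}R_n{}^A/\ka$. Together with the Gauss--Codazzi relations
this implies
\be
\label{intrho}
\int\sqrt\gamma\,\rho=\int\sqrt g\,
\big(\mathsf k^2-\mathsf k_{AB}\mathsf k^{AB}-R_{nA}R_n{}^A/\ka\big)+O(h^3)\,.
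\ee
This has no linear part. The field equations therefore reduce to
$f=\d f/\d R=0$ at $R=2\ka$, $\rho=\Sigma=0$, which is (\ref{onshell2}). With
$r=R-2\ka$ the expansion of $f$ is
\begin{align}
f={}&-2\ka(a-Y\ka)\,\rho+a\Sigma^2+\big(\tfrac32a-2Y\ka\big)\rho^2
-\big[a+(x-2Y)\ka\big]\,r\rho\notag\\
&+\tfrac18\big[\bmu+a+(z+4x-4Y)\ka\big]\,r^2+O(h^3)\,.
\label{fexp}
\end{align}
The trace and cyclic identities for the Cotton tensor give
\be
C^2=|C_{y(AB)}|^2+3|C_{y[AB]}|^2+2|C_{yAy}|^2\,.
\ee
We separate the perturbations into axial and polar ones as in \cite{RW}. All scalar
amplitudes below are eigenfunctions of $-\nabla_A\nabla^A$ and $-\d_y^2$ with
eigenvalues $L$ and $p^2$. For such a function $\phi$, the traceless tensor
$(\nabla_A\nabla_B+\frac12Lg_{AB})\phi$ has squared norm $\frac12L\ell\,\phi^2$.

\paragraph*{Axial modes.}
These are $h_{Ay}=\epsilon_A{}^B\d_B\psi_1$ and
$h_{AB}=2\nabla_{(A}\epsilon_{B)}{}^C\d_C\psi_2$. For $l\geq2$ the only gauge
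invariant is $\psi=\psi_1-\d_y\psi_2$. From
$T=\frac12L\psi_1^2+\frac12L\ell\psi_2^2$ we get
\be
\label{psipsi}
(\psi,\psi)=\frac{2(k^2-2\ka)}{L\ell}\,.
\ee
In the gauge $\psi_2=0$ write $V_A=h_{Ay}$. To first order $r=\rho=0$ and
\begin{gather}
\mathsf k_{AB}=-\nabla_{(A}V_{B)}\,,\qquad R_{nA}=\tfrac12\ell V_A\,,\qquad
\delta R_{AB}=-\d_y\mathsf k_{AB}\,,\notag\\
C_{y(AB)}=-(p^2+\tfrac12L)\nabla_{(A}V_{B)}\,,\qquad
C_{y[AB]}=-\tfrac12\ell\,\nabla_{[A}V_{B]}\,,\qquad
C_{yAy}=\tfrac12\ell\,\d_yV_A\,.
\end{gather}
It follows that $C^2=\frac12L\ell D\psi^2$ and $\Sigma^2=\frac12L\ell p^2\psi^2$,
while (\ref{intrho}) equals $-L^2\ell\psi^2/4\ka$. Therefore
\be
U=\tfrac12L\ell\,\big(D+ak^2-Y\ka L\big)\psi^2\,.
\ee
Multiplication by (\ref{psipsi}) gives $\omega_T^2$. For $l=0$ there is no axial
mode, and for $l=1$, $p\neq0$ it is pure gauge.

\paragraph*{Polar modes.}
These are $h_{AB}=2\phi\,g_{AB}+2\nabla_A\nabla_B{\cal E}$, $h_{Ay}=\d_A{\cal B}$ and
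$h_{yy}=2\Phi$. For $l\geq2$ the gauge invariants are $\phi$ and
$\chi=\Phi-\d_y{\cal B}+\d_y^2{\cal E}-\phi$. With
$\phi'=\phi-\frac12L{\cal E}$ the kinetic form is
\be
T=2\phi'^2+\Phi^2-\lambda(2\phi'+\Phi)^2
+\tfrac12L\ell\,{\cal E}^2+\tfrac12L\,{\cal B}^2\,.
\ee
Inverting it we obtain
\be
\label{prods}
(\phi,\phi)=\frac q2+\frac L{2\ell}\,,\qquad(\phi,\chi)=-\frac s\ell\,,\qquad
(\chi,\chi)=\frac{2D}{L\ell}\,.
\ee
Since the background is a solution, $U$ can be evaluated on the metric
$\exp(2\phi)\,[g_{AB}\di x^A\di x^B+\exp(2\chi)\di y^2]$. To first order,
\begin{gather}
r=4s\phi+2L\chi\,,\qquad\rho=\tfrac12r-\ell\phi\,,\qquad
\mathsf k_{AB}=g_{AB}\d_y\phi\,,\qquad R_{nA}=-\d_A\d_y\phi\,,\notag\\
C_{yAB}=-\big(\nabla_A\nabla_B+\tfrac12Lg_{AB}\big)\d_y\chi\,,\qquad
C_{yAy}=-\tfrac12\ell\,\d_A\chi\,.
\end{gather}
The traceless part of $\delta R_{AB}$ is
$-(\nabla_A\nabla_B+\frac12Lg_{AB})(\phi+\chi)$. Thus
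$C^2=\frac12L\ell(k^2-2\ka)\chi^2$ and $\Sigma^2=\frac12L\ell(\phi+\chi)^2$, while
(\ref{intrho}) equals $-p^2\ell\phi^2/\ka$. Substitution into (\ref{split}) and
(\ref{fexp}) gives, in the notation (\ref{not2}),
\be
\label{Upolar}
U=\tfrac12L\ell\alpha\,\chi^2-\ka\ell b\,\phi^2+x\ka\ell\,r\phi+Wr^2\,.
\ee

From (\ref{prods}) we have $(r,\phi)=2qs$ and $(r,r)=8qs^2+4\ka L$. The trace of the
frequency matrix is then
\be
\alpha D-\tfrac12\ka b\,(q\ell+L)+2qx\ka\ell s+W(8qs^2+4\ka L)
=\omega_T^2+\omega_S^2\,.
\ee
Its determinant is the product of the determinants of (\ref{prods}) and
(\ref{Upolar}) in the basis $(\phi,\chi)$:
\be
\big(qD+\tfrac12\ka L\big)\Big[8W\big(s^2\alpha-\tfrac12\ka bL\big)
+\tfrac12\ka\ell\alpha\,(4xs-b)-x^2\ka^2L\ell\Big]\,.
\ee
Using $s^2\alpha-\frac12\ka bL=\omega_T^2-\frac12\ka\ell\alpha$, this is rearranged
into $\omega_T^2\omega_S^2-\Xi$. This proves (\ref{polar}).

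The two lowest multipoles each have a single invariant. For $l=1$ we have $\ell=0$,
the invariant is $r$, and $U=Wr^2$. The formula $(r,r)=8qs^2+4\ka L$ still holds, as
is seen directly from (\ref{pr}). For $l=0$ we have $L=0$ and the invariant is
$\phi$, with $(\phi,\phi)=q/2$ and $U=(2\ka^2b-8x\ka^2s+16Ws^2)\phi^2$. In both cases
the frequency is $\omega_S$.

\section{Mode sums on $S^2\times\mathbb R$}
\label{app:C}

The sum per unit volume is $(\ka/4\pi)\sum_l(2l+1)\int\di p/2\pi$. Define
\be
{\cal K}(t)=\ka\sum_l(2l+1)\exp(-tL)
=\frac1t+{\cal K}_1+{\cal K}_2t+{\cal K}_3t^2+\dots\,.
\ee
For the sum over all $l$ the coefficients are the standard heat coefficients of
$S^2$. For the sum over $l\geq2$ one subtracts $\ka[1+3\exp(-2\ka t)]$. This gives
\be
({\cal K}_1,{\cal K}_2,{\cal K}_3)=
\begin{cases}
\big(\frac13\ka,\ \frac1{15}\ka^2,\ \frac4{315}\ka^3\big)\,,&l\geq0\,,\\[1mm]
\big(-\frac{11}3\ka,\ \frac{91}{15}\ka^2,\ -\frac{1886}{315}\ka^3\big)\,,&l\geq2\,.
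\end{cases}
\ee
The sum of $L^j\exp(-tk^2)$ per unit volume is
$(4\pi)^{-3/2}t^{-1/2}(-\d_t)^j{\cal K}$. We represent $k^{-2\sigma}$ as
$\Gamma(\sigma)^{-1}\int\di t\,t^{\sigma-1}\exp(-tk^2)$, continued analytically in
$\sigma$, and identify $\int\di t/t$ with $2\log k_{\rm UV}$. Then
\be
I[L^jk^{-2\sigma}]=\frac{\Gamma(3/2)}{\Gamma(\sigma)}\times
\big\{\text{coefficient of $t^{-\sigma}$ in }t^{-1/2}(-\d_t)^j{\cal K}\big\}\,.
\ee

Put $\zeta=L/k^2\in[0,1]$. All our summands have expansions, uniform in $\zeta$, of
the form
\be
F=F_0k^3+(F_{10}+F_{11}\zeta)\,k+F_2(\zeta)\,k^{-1}+F_3(\zeta)\,k^{-3}+O(k^{-5})\,,
\ee
with polynomials $F_2$ and $F_3$. The preceding formula yields
\be
\label{master}
I[F]=\langle F_3\rangle+\tfrac12{\cal K}_1F_2(0)
-\tfrac14{\cal K}_2\,(F_{10}+2F_{11})+\tfrac38{\cal K}_3F_0\,,
\ee
where $\langle\zeta^j\rangle=1,\frac23,\frac8{15},\frac{16}{35}$ for $j=0,1,2,3$.

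For $\omega_T$, set $\tilde a=a+(\frac12-Y)\ka\zeta$. Then
$\omega_T^2=k^2(k^2-2\ka)(k^2-2\ka+\tilde a)$ and
\be
\omega_T=k^3+\tfrac12(\tilde a-4\ka)\,k-\tfrac18\tilde a^2k^{-1}
+\tfrac1{16}\tilde a^2(\tilde a-4\ka)\,k^{-3}+\dots\,.
\ee
Applying (\ref{master}) with $l\geq2$ and multiplying by two gives (\ref{IT}).

For $\omega_S$ we have $\omega_S^2=u^2(k^6+s_1k^4+s_2k^2+s_3)$, where, in the
notation (\ref{mm}),
\begin{gather}
s_1=m-2\ka+\vartheta\ka\zeta\,,\qquad s_3=\ka^2(m+m')\,,\notag\\
s_2=\ka^2\Big(1-\frac{2X}w\Big)-2\ka m+\frac{\ka\zeta}2\,(em-m')\,.
\end{gather}
Hence
\be
\frac{\omega_S}u=k^3+\frac{s_1}2\,k+\Big(\frac{s_2}2-\frac{s_1^2}8\Big)k^{-1}
+\Big(\frac{s_3}2-\frac{s_1s_2}4+\frac{s_1^3}{16}\Big)k^{-3}+\dots\,,
\ee
and (\ref{master}) with $l\geq0$ gives (\ref{IS}).

Finally, the square bracket in (\ref{Xi}) equals $\Xi_0k^4+\Xi_1k^2+O(1)$, with
$\Xi_0$ as in (\ref{Mcoef}) and
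\be
\Xi_1=(e+2Y)(\bmu+\mu_2+Z_2\ka)+(w-2X)\big[(e+1)a-2(e+2Y)\ka\big]
+2x^2\ka\big[(1+e)\zeta-4\big]\,.
\ee
The mixing term in (\ref{sumpolar}) starts at order $k^{-1}$ with a coefficient
proportional to $\zeta^2$. Only $\langle F_3\rangle$ contributes to (\ref{master}),
and we obtain
\be
\label{IXi}
I_\Xi=-\frac{u\,\ka^2}{8w(1+u)}\bigg\langle\zeta^2\,\Xi_1-2\ka\zeta\,\Xi_0
-\zeta^2\,\Xi_0\,\frac{(2+u)(\tilde a-4\ka)+(1+2u)s_1}{2(1+u)}\bigg\rangle\,.
\ee
The terms linear in $\mu_2$ and $\bmu$ are those displayed in (\ref{IXishort}).

\begin{thebibliography}{99}

\bibitem{Stelle} K.~S.~Stelle, Phys. Rev. D {\bf 16}, 953 (1977).

\bibitem{Horava} P.~Ho\v rava, Phys. Rev. D {\bf 79}, 084008 (2009),
arXiv:0901.3775.

\bibitem{Ren1} A.~O.~Barvinsky, D.~Blas, M.~Herrero-Valea, S.~M.~Sibiryakov and
C.~F.~Steinwachs, Phys. Rev. D {\bf 93}, 064022 (2016), arXiv:1512.02250.

\bibitem{Ren2} A.~O.~Barvinsky, D.~Blas, M.~Herrero-Valea, S.~M.~Sibiryakov and
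C.~F.~Steinwachs, JHEP {\bf 07}, 035 (2018), arXiv:1705.03480.

\bibitem{AF2} A.~O.~Barvinsky, D.~Blas, M.~Herrero-Valea, S.~M.~Sibiryakov and
C.~F.~Steinwachs, Phys. Rev. Lett. {\bf 119}, 211301 (2017), arXiv:1706.06809.

\bibitem{BHS} A.~O.~Barvinsky, M.~Herrero-Valea and S.~M.~Sibiryakov,
Phys. Rev. D {\bf 100}, 026012 (2019), arXiv:1905.03798.

\bibitem{BKS1} A.~O.~Barvinsky, A.~V.~Kurov and S.~M.~Sibiryakov,
Phys. Rev. D {\bf 105}, 044009 (2022), arXiv:2110.14688.

\bibitem{BKS2} A.~O.~Barvinsky, A.~V.~Kurov and S.~M.~Sibiryakov,
Phys. Rev. D {\bf 108}, L121503 (2023), arXiv:2310.07841.

\bibitem{BKS3} A.~O.~Barvinsky, A.~V.~Kurov and S.~M.~Sibiryakov,
Phys. Rev. D {\bf 111}, 024030 (2025), arXiv:2411.13574.

\bibitem{MRS} S.~Mukohyama, J.~Radkovski and S.~Sibiryakov, arXiv:2604.09400.

\bibitem{GGMY} T.~Griffin, K.~T.~Grosvenor, C.~M.~Melby-Thompson and Z.~Yan,
JHEP {\bf 06}, 004 (2017), arXiv:1701.08173.

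\bibitem{DSS} G.~D'Odorico, F.~Saueressig and M.~Schutten,
Phys. Rev. Lett. {\bf 113}, 171101 (2014), arXiv:1406.4366.

\bibitem{DGS} G.~D'Odorico, J.-W.~Goossens and F.~Saueressig,
JHEP {\bf 10}, 126 (2015), arXiv:1508.00590.

\bibitem{CRS} A.~Contillo, S.~Rechenberger and F.~Saueressig,
JHEP {\bf 12}, 017 (2013), arXiv:1309.7273.

\bibitem{SVW} T.~P.~Sotiriou, M.~Visser and S.~Weinfurtner,
Phys. Rev. Lett. {\bf 102}, 251601 (2009), arXiv:0904.4464.

\bibitem{DeWitt} B.~S.~DeWitt, Phys. Rev. {\bf 162}, 1195 (1967).

\bibitem{Kallosh} R.~E.~Kallosh, Nucl. Phys. B {\bf 78}, 293 (1974).

\bibitem{Wodzicki} M.~Wodzicki, Invent. Math. {\bf 75}, 143 (1984).

\bibitem{Niederer} U.~Niederer, Helv. Phys. Acta {\bf 46}, 191 (1973).

\bibitem{BAL} J.~Ben Achour and E.~R.~Livine, arXiv:2004.05841.

\bibitem{RO} M.~A.~Rubin and C.~R.~Ord\'o\~nez,
J. Math. Phys. {\bf 25}, 2888 (1984).

\bibitem{RW} T.~Regge and J.~A.~Wheeler, Phys. Rev. {\bf 108}, 1063 (1957).

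\end{thebibliography}
\end{document}
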